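\documentclass[12pt,letterpaper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage[authoryear,round]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Finite-Sample Cluster-Robust Inference\\ for Clusters of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cluster-robust (CR) inference can fail when a few clusters are large and their scores are skewed.
We construct tests and confidence sets for OLS coefficients that are valid in finite samples for every configuration of cluster sizes.
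Clusters need not be identically distributed, and within-cluster covariances are unrestricted.
We assume only a scale-free bound $\lambda$ on the asymmetry of the cluster scores.
It holds with $\lambda=1$ for all symmetric errors and with $\lambda=2$ for all log-concave errors, and it also covers skewed power laws with infinite variance.
The main result is a new inequality: a sum of independent scores exceeds $z$ times their Euclidean norm plus an explicit multiple of the largest absolute score with probability at most $1-\Phi(z)$.
The underlying $p$-value agrees asymptotically with the conventional one whenever no cluster dominates.
In a sample of equal scores, it is within one observation of the best that any valid test can do.
\end{abstract}

\newpage
%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The usual theory for cluster-robust (CR) standard errors requires every cluster to be negligible.
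\citet{SaWa22} point out that this is doubtful for state, region and branch clusters, whose sizes look like draws from a power law.
They respond by reweighting the estimator.
\citet{ChSaWa25} keep OLS and develop a bootstrap that is asymptotically valid when clusters are i.i.d.\ and their scores are attracted to a stable law.

These papers leave open the question that an applied researcher faces.
Her clusters have given sizes, a few of them are large, and she has no reason to think that their scores are Gaussian, symmetric or identically distributed.
Is there a method with a coverage guarantee at those sizes, which gives up nothing when the conventional method would have worked?

We show that there is.
Let $\xi_g$ be the score of cluster $g$, and suppose that, for some $\lambda\ge1$,
\begin{equation}\label{eq:class}
\E\big[\xi_g\one\{|\xi_g|\le t\}\big]\ \le\ \lambda\, t\, \Pp(\xi_g<-t)\qquad\text{for all }t>0 .
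\end{equation}
This condition limits the upward drift that rare negative scores can conceal.
It is unchanged when $\xi_g$ is rescaled, so it places no restriction on the relative magnitudes of the clusters.
Our main theorem implies that, for any number $G$ of independent scores satisfying \eqref{eq:class} and every $z\ge0$,
\begin{equation}\label{eq:main}
\Pp\Bigg(\sum_{g=1}^G\xi_g> z\Big(\sum_{g=1}^G\xi_g^2\Big)^{1/2}+\kappa(z)\max_g|\xi_g|\Bigg)\le 1-\Phi(z),
\end{equation}
where $\Phi$ is the standard normal distribution function and
\[
\kappa(z)=2+\lambda\big(1+z+z^2/2\big).
\]
The first term of the threshold is the conventional critical value times the CR standard error.
The second is proportional to the largest observed score.
The right-hand side is the exact Gaussian tail, with no remainder and no constant factor.
No support bound, variance or other moment has to be known, and none has to be finite.

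Inequality \eqref{eq:main} is a closed-form consequence of a sharper $p$-value, which is the tool we propose for practice.
We use it to build a confidence set for an OLS coefficient with finite-sample coverage for all cluster sizes.
The set is asymptotically no longer than the conventional interval when no cluster dominates.
We also show that a bound such as $\lambda$ cannot be dispensed with, and that the leading term $\lambda z^2/2$ of $\kappa(z)$ cannot be improved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relation to the Literature}\label{sec:literature}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\citet{DjMaNi19} and \citet{HaLe19} justify conventional CR inference when cluster sizes grow but remain negligible.
\citet{KoSo23} give impossibility results for large clusters.
For i.i.d.\ clusters in a stable domain of attraction with index in $(1,2]$, \citet{ChSaWa25} show that the $t$-statistic is asymptotically normal only at index two.
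Their bootstrap is asymptotically exact on that class.
Our method can be conservative when the variance is infinite.
In exchange, it is valid at each $G$, allows fixed and heterogeneous clusters, and needs neither regular variation nor a limit law.
Neither set of assumptions nests the other, although every centered law attracted to a stable law with index in $(1,2)$ satisfies \eqref{eq:class} for some $\lambda$.

Finite-sample results that allow arbitrary scales have mostly rested on symmetry \citep{Ef69} or normality \citep{BaSz06,IbMu10,Ha22}.
\citet{Pi07,Pi09} obtains self-normalized inequalities without symmetry.
They use the decomposition of each law into two-point laws, or a bound on the ratios in that decomposition, and their tail bounds carry a constant factor larger than one.
Conditions on truncated means, of which \eqref{eq:class} is an instance, appear in the study of self-normalized sums by \citet{GrMa91} and \citet{BeTo08}.

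Another line of work seeks intervals that are both valid in finite samples and asymptotically exact.
For unbounded data, \citet{DeGiGu25} assume i.i.d.\ sampling and a known kurtosis bound, and \citet{RaMa26} assume a known sub-Gaussian proxy or a known moment bound of order above two.
These assumptions exclude infinite variance.

The work closest to our proof concerns variables with a \emph{known lower bound}.
\citet{VlTh26} prove the conjecture of \citet{Ga05} on an exact test for this case.
\citet{ZhDu26} introduce a generalized binomial $p$-value and prove its validity with leave-one-out certificates.
Our statistic is theirs, applied after deleting the largest score and replacing the known bound by $\lambda\max_g|\xi_g|$.
Our proof adapts their certificates.
What is new is that this data-dependent replacement is legitimate, although the scores may be unbounded and may have entirely different scales.
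To show this, we attach to each score a random depth, using the barycenter construction of \citet{AzYo79}, and build a certificate that needs only the largest \emph{realized} depth.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Review of the Cluster-Robust Inference}\label{sec:review}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Cluster $g\in\{1,\dots,G\}$ contains $N_g$ observations, stacked as
\[
Y_g=X_g\theta+U_g,\qquad \theta\in\R^k .
\]
Write $X=(X_1,\dots,X_G)$, $\Xi_g=X_g'X_g$ and $\Xi=\sum_g\Xi_g$, and suppose that $\Xi$ is nonsingular.
The OLS estimator is $\widehat\theta=\Xi^{-1}\sum_gX_g'Y_g$, and the parameter of interest is $r'\theta$ for a given $r\ne0$.
For $\vartheta\in\R^k$, define the vector $\xi(\vartheta)\in\R^G$ of cluster scores by
\[
\xi_g(\vartheta)=r'\Xi^{-1}X_g'(Y_g-X_g\vartheta),\qquad\text{so that}\qquad \sum_g\xi_g(\vartheta)=r'(\widehat\theta-\vartheta).
\]
Apart from a degrees-of-freedom adjustment, the conventional CR standard error is $\widehat\sigma=\|\xi(\widehat\theta)\|_2$.
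The conventional $t$-statistic is thus a feasible version of the self-normalized sum $\sum_g\xi_g(\theta)/\|\xi(\theta)\|_2$.
Cluster sizes and the strength of within-cluster dependence determine the scales of its summands.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Pitfall: Skewness in Large Clusters}\label{sec:pitfall}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Suppose that each large cluster has score $1$ with probability $2/3$ and $-2$ otherwise, and that all other clusters have negligible scores.
With four large clusters, all four scores are positive with probability $16/81\approx0.20$.
The self-normalized sum is then about $2$, so a one-sided test at level $0.025$ rejects.
With six large clusters, the sign-flipping test at the same level rejects with probability at least $(2/3)^6\approx0.088$.
Neither failure is cured by adding more negligible clusters.

Some limit on asymmetry is therefore needed.
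For $\lambda\ge1$, let $\A_\lambda$ be the set of laws on $\R$ that satisfy \eqref{eq:class}.
We write $\xi\in\A_\lambda$ if the law of $\xi$ belongs to this set.
When $\E[\xi]=0$, the left-hand side of \eqref{eq:class} equals
$\E[-\xi\one\{\xi<-t\}]-\E[\xi\one\{\xi>t\}]$.
The condition then bounds the amount by which the left tail outweighs the right tail.

\begin{assumption}\label{a:cluster}
Conditionally on $X$, the vectors $U_1,\dots,U_G$ are independent, and $v'X_g'U_g\in\A_\lambda$ for every $g$ and every $v\in\R^k$.
\end{assumption}

Since $X$ determines the cluster sizes, Assumption \ref{a:cluster} treats them as given and leaves them free.
They may be fixed numbers, or draws from a power law with any exponent, including Zipf's law.

To describe the scope of the assumption, we use the convex measures of \citet{Bo75}.
A law $\mu$ on $\R^n$ is $(-1/\beta)$-concave if
\[
\mu\big(uA+(1-u)B\big)\ge\big\{u\,\mu(A)^{-1/\beta}+(1-u)\,\mu(B)^{-1/\beta}\big\}^{-\beta}
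\]
for all $u\in(0,1)$ and all compact sets $A,B$ of positive measure.
This class contains the log-concave laws, the Pareto laws with exponent $\beta$, and the multivariate $t$ laws with $\beta$ degrees of freedom.
It is closed under affine maps.

\begin{proposition}\label{prop:class}
\begin{enumerate}
\item[(i)] Every law that is symmetric about zero belongs to $\A_1$.
\item[(ii)] $\A_\lambda$ is closed under mixing and under multiplication by nonnegative constants.
\item[(iii)] Every $(-1/\beta)$-concave law on $\R$ with $\beta>1$ and mean zero belongs to $\A_{2\beta/(\beta-1)}$.
Every log-concave law with mean zero belongs to $\A_2$.
These constants are the best possible.
\item[(iv)] A law with mean zero belongs to $\A_\lambda$ for some finite $\lambda$ if it is bounded below, or if it is in the domain of attraction of a stable law with index in $(1,2)$.
\end{enumerate}
\end{proposition}

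\noindent
Appendix \ref{sec:proof:class} contains the proof.

The constants in part (iii) do not depend on dimension.
For example, let $U_{gi}=R_g+e_{gi}$, where the cluster effect and the idiosyncratic errors are independent, centered and log-concave, with any variances and any skewness.
Then Assumption \ref{a:cluster} holds with $\lambda=2$ for all $N_1,\dots,N_G$.
The same is true of every centered log-concave $U_g$, whatever its covariance matrix, and of arbitrary mixtures of such laws.

The next result shows what any method must pay for this generality.
Call a statistic \emph{valid on $\A_\lambda$} if it is at most $a$ with probability at most $a$, for every $a\in(0,1)$, whenever the scores are independent and belong to $\A_\lambda$.

\begin{proposition}\label{prop:lower}
\begin{enumerate}
\item[(i)] Every statistic $q:\R^G\to[0,1]$ that is valid on $\A_\lambda$ satisfies
$q(1,\dots,1)\ge\{\lambda/(1+\lambda)\}^G$.
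\item[(ii)] Fix $z>0$. If \eqref{eq:main} holds for all $G$ with a constant $\kappa'\ge0$ in place of $\kappa(z)$, then
$\kappa'\ge\lambda z^2/2-z^2\sqrt{\lambda/2}-1$.
\end{enumerate}
\end{proposition}

\noindent
Appendix \ref{sec:proof:lower} contains the proof.

By part (i), a test that is valid for all $\lambda$ cannot reject even when every cluster gives the same positive score.
This is the obstruction of \citet{BaSa56}.
By part (ii), the ratio of our $\kappa(z)$ to the smallest possible constant tends to one as $\lambda$ and $z$ both grow.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Finite-Sample Inequality for Self-Normalized Sums}\label{sec:inequality}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $\xi\in\R^G$, let $\xi_{(1)}\ge\dots\ge\xi_{(G)}$ be its ordered coordinates and let $M=\|\xi\|_\infty$.
If $G\ge2$ and $\xi_{(2)}>0$, define
\begin{equation}\label{eq:p}
p(\xi)=
\frac{\displaystyle\int_{-1/\xi_{(2)}}^{0}\ \prod_{g=3}^G\big(1+s\,\xi_{(g)}\big)\,ds}
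{\displaystyle\int_{-1/\xi_{(2)}}^{1/(\lambda M)}\ \prod_{g=3}^G\big(1+s\,\xi_{(g)}\big)\,ds}.
\end{equation}
Otherwise, set $p(\xi)=1$.
The statistic is scale invariant, and computing it takes two one-dimensional integrals of a polynomial.
For $z\ge0$, let
\[
B_z(\xi)=z\|\xi\|_2+\kappa(z)\|\xi\|_\infty ,
\]
which is a norm on $\R^G$.
The following is our main result.

\begin{theorem}\label{thm:main}
Let $\lambda\ge1$, and let $\xi_1,\dots,\xi_G$ be independent members of $\A_\lambda$.
\begin{enumerate}
\item[(i)] For every $G\ge1$ and every $a\in(0,1)$, we have $\Pp\{p(\xi)\le a\}\le a$.
\item[(ii)] For every $z\ge0$ and every $x\in\R^G$, the inequality $\sum_gx_g>B_z(x)$ implies $p(x)\le1-\Phi(z)$.
Consequently, \eqref{eq:main} holds.
\item[(iii)] Consider a triangular array of such scores with $\lambda$ fixed, in which $-\xi_g\in\A_\lambda$ as well.
Suppose that $\Pp(\xi\neq0)\to1$ and $\|\xi\|_\infty/\|\xi\|_2\stackrel{p}{\to}0$.
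Then $T=\sum_g\xi_g/\|\xi\|_2$ satisfies
\[
T\stackrel{d}{\to}\mathcal N(0,1)\qquad\text{and}\qquad p(\xi)-\{1-\Phi(T)\}\stackrel{p}{\to}0 .
\]
\end{enumerate}
\end{theorem}

\noindent
Appendix \ref{sec:proof:main} contains the proof.
We comment on three aspects of the result.

\begin{remark}[Sharpness at Both Extremes]
Part (iii) says that $p$ loses nothing asymptotically when no cluster dominates, whatever the value of $\lambda$.
At the other extreme, direct integration gives
\[
p(1,\dots,1)=\{\lambda/(1+\lambda)\}^{G-1}.
\]
This is the lower bound of Proposition \ref{prop:lower} with one cluster fewer.
With $\lambda=2$ and $a=0.025$, our test rejects a sample of equal positive scores when $G\ge11$.
No valid nonrandomized test can do so when $G\le9$.
\end{remark}

\begin{remark}[Why the Observed Maximum Suffices]
The largest observed score does not bound the scores that might have been drawn, and the proof never claims that it does.
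Given the largest positive score, each remaining score can be viewed as the end point of a martingale.
Its depth $D_g$ is the distance below zero that this martingale has reached.
Condition \eqref{eq:class} lets us arrange that $D_g\le\lambda M$.
Moreover, $(1+s\xi_g)\one\{sD_g\le1\}$ has mean one for all relevant $s$.
As a function of $s$, the product of these variables is a polynomial up to $1/\max_gD_g$, where it jumps to zero.
The jump cancels a boundary term that would simply be discarded under a known lower bound.
\end{remark}

\begin{remark}[Choice of $\lambda$]
The $p$-value is nondecreasing in $\lambda$.
A researcher can therefore report the largest $\lambda$ at which a finding remains significant, and compare it with the benchmarks in Proposition \ref{prop:class}.
The closed form \eqref{eq:main} is cruder than \eqref{eq:p}.
For instance, $\kappa(1.96)\approx11.8$ when $\lambda=2$.
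\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Our Proposal for Regression Coefficients}\label{sec:regression}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $p_2(\xi)=2\min\{p(\xi),p(-\xi)\}$.
When $k=1$, Theorem \ref{thm:main} shows directly that $\{\vartheta:p_2(\xi(\vartheta))>\alpha\}$ covers $\theta$ with probability at least $1-\alpha$.
When $k>1$, the scores also depend on the other coefficients.
Following \citet{BeBo94}, we confine those coefficients to a pilot confidence set.

Choose weights $\omega_g>0$ that depend only on $X$, and let $\widetilde\theta$ be the corresponding weighted least squares estimator.
The choice $\omega_g=1$ gives OLS, and $\omega_g=1/N_g$ gives the weighted estimator of \citet{SaWa22}.
Define
\[
H=\Big(\sum_g\omega_g\Xi_g\Big)^{-1/2},\qquad
A_g=\omega_gH\Xi_gH,\qquad
\zeta_g(\vartheta)=\omega_gHX_g'(Y_g-X_g\vartheta).
\]
The matrices $A_g$ are positive semidefinite and sum to the identity.
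Their largest operator norm, $h=\max_g\|A_g\|$, is the maximal cluster leverage of the pilot.
Let $\zeta^j(\vartheta)\in\R^G$ collect the $j$-th coordinates of $\zeta_1(\vartheta),\dots,\zeta_G(\vartheta)$.
For $0<\eta<\alpha<1$, with $\eta$ depending only on $X$, our confidence set is
\[
\mathcal C=\Big\{r'\vartheta\ :\ p_2\big(\xi(\vartheta)\big)>\alpha-\eta,\quad
p_2\big(\zeta^j(\vartheta)\big)>\eta/k\ \text{ for } j=1,\dots,k\Big\}.
\]

This set lies inside an explicit interval centered at the OLS estimate.
To describe it, let $z_1=\Phi^{-1}(1-\eta/(2k))$ and $z_2=\Phi^{-1}(1-(\alpha-\eta)/2)$.
Let $c\in\R^G$ have coordinates $c_g=\|H\Xi_g\Xi^{-1}r\|$, and set
\[
b=z_1\sqrt h+\kappa(z_1)\sqrt k\,h,\qquad
\varrho=\frac1{1-b}\Big\{\sum_{j=1}^kB_{z_1}\big(\zeta^j(\widetilde\theta)\big)^2\Big\}^{1/2},
\]
\[
w=B_{z_2}\big(\xi(\widetilde\theta)\big)+\varrho\,B_{z_2}(c).
\]

\begin{theorem}\label{thm:regression}
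If Assumption \ref{a:cluster} holds, then
\[
\Pp(r'\theta\in\mathcal C\mid X)\ge1-\alpha
\]
for every $G$, all cluster sizes and every design.
If $b<1$, then $\mathcal C\subset[\,r'\widehat\theta-w,\ r'\widehat\theta+w\,]$.
\end{theorem}

\noindent
Appendix \ref{sec:proof:regression} contains the proof.

\begin{remark}[Very Large Clusters]
Take $\omega_g=1/N_g$.
Suppose that $\|\Xi_g/N_g\|\le K$ for all $g$, and that the eigenvalues of $G^{-1}\sum_g\Xi_g/N_g$ are at least $1/K$.
Then $h\le K^2/G$.
The interval is therefore finite once $G$ exceeds a threshold that does not depend on the cluster sizes.
This remains true if one cluster holds nearly the whole sample.
\end{remark}

We next compare the length of this interval with the conventional one.
Consider a sequence of designs with $k$, $\lambda$ and $\alpha$ fixed, and condition on $X$ throughout.
Take $\omega_g=1$ and $\eta=\alpha h$, and write
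\[
V=\|\xi(\theta)\|_2,\qquad W=\|Hr\|\Big(\sum_g\|\zeta_g(\theta)\|^2\Big)^{1/2}.
\]
The ratio $W/V\ge1$ compares the scores in all directions with the score of interest.

\begin{assumption}\label{a:leverage}
$h\to0$, $\Pp(V>0)\to1$, and $\sqrt h\,\log(1/h)\,W/V\stackrel{p}{\to}0$.
\end{assumption}

If $V>0$ and $W=O_p(V)$, this assumption requires only that leverage vanish.
It still allows a few clusters to dominate the sum of squared scores.
That is the situation studied by \citet{SaWa22}: with power-law sizes of exponent between one and two, $\max_gN_g/\sum_gN_g$ vanishes but $\max_gN_g^2/\sum_gN_g^2$ does not.

\begin{theorem}\label{thm:efficiency}
Suppose that Assumptions \ref{a:cluster} and \ref{a:leverage} hold, and let $z=\Phi^{-1}(1-\alpha/2)$.
Then $b\to0$ and
\[
\frac{w}{\widehat\sigma}=z+\kappa(z)\,\frac{\max_g|\xi_g(\widehat\theta)|}{\widehat\sigma}+o_p(1).
\]
If in addition $\|\xi(\theta)\|_\infty/V\stackrel{p}{\to}0$, then $w/\widehat\sigma\stackrel{p}{\to}z$ and $\Pp(r'\theta\in\mathcal C\mid X)\to1-\alpha$.
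\end{theorem}

\noindent
Appendix \ref{sec:proof:efficiency} contains the proof.
Since $\max_g|\xi_g(\widehat\theta)|\le\widehat\sigma$, the interval has the same order of length as the conventional one even when some clusters dominate.
When none does, the two intervals coincide to first order.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Informative Cluster Sizes}\label{sec:informative}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

If outcomes vary systematically with cluster size, then the scores are centered only unconditionally.
Weighting by $1/N_g$ changes the estimand in this case.
Theorem \ref{thm:main} does not require conditioning on $X$, so it still applies.

For example, let the clusters be i.i.d., and let $\theta=\E[\sum_iY_{gi}]/\E[N_g]$ be the average over individuals.
If $\pm\sum_i(Y_{gi}-\theta)\in\A_\lambda$, then inverting $p_2$ applied to the scores $\sum_i(Y_{gi}-\vartheta)$ gives finite-sample coverage.
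For a general projection coefficient, the plug-in interval is valid asymptotically.

\begin{assumption}\label{a:iid}
The pairs $(X_g,Y_g)$ are i.i.d., $Q=\E[\Xi_g]$ is finite and nonsingular, and $S_g=X_g'(Y_g-X_g\theta)$ has mean zero.
With $v=Q^{-1}r$, the variable $v'S_g$ is nondegenerate and $\pm v'S_g\in\A_\lambda$.
Each coordinate of $\pm S_g$ belongs to $\A_{\lambda'}$ for some finite $\lambda'$, which need not be known.
Finally, $\sum_g\|S_g\|^2=O_p\big(\sum_g(v'S_g)^2\big)$.
\end{assumption}

\begin{theorem}\label{thm:iid}
If Assumption \ref{a:iid} holds and $z=\Phi^{-1}(1-\alpha/2)$, then
\[
\liminf_{G\to\infty}\ \Pp\Big(|r'\widehat\theta-r'\theta|\le z\,\widehat\sigma+\kappa(z)\max_g|\xi_g(\widehat\theta)|\Big)\ge1-\alpha .
\]
\end{theorem}

\noindent
Appendix \ref{sec:proof:iid} contains the proof.
The $t$-statistic is not required to have a limit distribution.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
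\section{Summary and Discussions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Valid inference does not require a restriction on cluster sizes.
A bound on the asymmetry of the scores is enough, and some such bound is necessary.
Under \eqref{eq:class}, the largest observed score can play the role that a known support bound plays in exact tests for a mean.
The result is a confidence set for OLS coefficients that is valid for all cluster sizes and has no first-order cost when no cluster dominates.

The method has limits.
The researcher must supply $\lambda$, and coverage can exceed the nominal level when a few clusters dominate.
The condition $b<1$ for the closed-form interval can fail with few clusters or many regressors.
The set $\mathcal C$ remains valid in that case, but it must be computed by a search over $\vartheta$ and may be unbounded.
With informative sizes and nuisance coefficients, Theorem \ref{thm:iid} is only asymptotic.
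Our comparisons of length are theoretical, and we have not studied power by simulation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section*{Appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Appendix \ref{sec:lemmas} establishes three lemmas, and Appendix \ref{sec:proofs} proves the results in the main text.
We write $\E[\xi;A]$ for $\E[\xi\one_A]$ and $x_+$ for $\max\{x,0\}$.
For $y\in\R^n$, let $y_{-g}$ be $y$ without its $g$-th coordinate, and let
\[
P_y(s)=\prod_{g=1}^n(1+sy_g),\qquad P_y^+(s)=\prod_{g=1}^n(1+sy_g)_+ .
\]
Empty products equal one.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Auxiliary Lemmas}\label{sec:lemmas}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{A Test Based on the Realized Depth}

When all the depths $D_g$ equal $d_0$, the following lemma reduces to the validity of the generalized binomial test of \citet{ZhDu26} for bounded variables.

\begin{lemma}\label{lem:depth}
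Let $d_0>0$ and $a\in(0,1)$.
Let $(y_g,D_g)$, $g=1,\dots,n$, be independent pairs of real random variables such that
\begin{enumerate}
\item[(a)] $D_g\ge d_0$ and $-D_g\le y_g\le d_0$;
\item[(b)] $y_g\le0$ whenever $D_g>d_0$;
\item[(c)] $\E[(1+sy_g)\one\{sD_g\le1\}]=1$ for all $s\in[0,1/d_0]$.
\end{enumerate}
Put $D=\max_gD_g$ and $m=\max_gy_g$.
Let $\mathcal E$ be the event that $m>0$ and
\begin{equation}\label{eq:event}
(1-a)\int_{-1/m}^0P_{y_{-g}}(s)\,ds\ \le\ a\int_0^{1/D}P_{y_{-g}}(s)\,ds\qquad\text{for every }g .
\end{equation}
Then $\Pp(\mathcal E)\le a$.
\end{lemma}

\begin{proof}
We construct bounded variables $C_g$ with mean zero such that $\sum_gC_g\ge\one_{\mathcal E}/a-1$.
Taking expectations then proves the lemma.

\emph{Step 1: construction.}
For a real vector $x$ of any length, define
\[
R(x)=\int_{-\infty}^0P_x^+(s)\,ds\in(0,\infty],\qquad
s^*(x)=\inf\Big\{s>0:\ a\int_0^sP_x^+(t)\,dt\ge(1-a)R(x)\Big\},
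\]
with $\inf\emptyset=\infty$.
Raising a coordinate of $x$ raises $P_x^+$ on $(0,\infty)$ and lowers it on $(-\infty,0)$.
Hence $s^*$ is nonincreasing in each coordinate.
Deleting a coordinate has the same effect as setting it to zero, so
\begin{equation}\label{eq:monotone}
s^*(y_{-g})\ge s^*(y)\ \text{ if }y_g\ge0,\qquad s^*(y_{-g})\le s^*(y)\ \text{ if }y_g\le0 .
\end{equation}

Let $D_{-g}$ be the maximum of $d_0$ and the $D_l$ with $l\ne g$.
Put $\tau_g=\min\{s^*(y_{-g}),1/D_{-g}\}$ and $e_g(s)=(1+sy_g)\one\{sD_g\le1\}$, and define
\[
C_g=P_{y_{-g}}(\tau_g)\,e_g(\tau_g)-1-\int_0^{\tau_g}P_{y_{-g}}'(s)\,e_g(s)\,ds .
\]
The polynomial $P_{y_{-g}}$ and the number $\tau_g\le1/d_0$ are functions of the pairs other than $(y_g,D_g)$.
Also, $0\le e_g\le2$ on $[0,1/d_0]$.
By (c) and Fubini's theorem, the conditional mean of $C_g$ given those pairs is
\[
P_{y_{-g}}(\tau_g)-1-\{P_{y_{-g}}(\tau_g)-1\}=0 .
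\]
Integration by parts gives
\begin{equation}\label{eq:parts}
C_g=y_g\int_0^{\sigma_g}P_{y_{-g}}(s)\,ds-\one\{\tau_g>1/D_g\}\,P_y(1/D_g),
\end{equation}
where $\sigma_g=\min\{\tau_g,1/D_g\}=\min\{s^*(y_{-g}),1/D\}$.

Call $g$ \emph{critical} if $\tau_g>1/D_g$.
A critical index satisfies $D_g=D>D_{-g}\ge d_0$ and $s^*(y_{-g})>1/D$.
Thus there is at most one, and it has $y_g\le0$ by (b).
On $[0,1/D]$, each factor $1+sy_l$ lies in $[0,2]$ by (a), and $|y_g|\sigma_g\le1$.
Therefore $C_g$ is bounded and $\E[C_g]=0$.

\emph{Step 2: $\sum_gC_g\ge-1$ always.}
Let $\sigma=\min\{s^*(y),1/D\}$.
By \eqref{eq:monotone}, $y_g(\sigma_g-\sigma)\ge0$ for every $g$.
The polynomials $P_{y_{-g}}$ are nonnegative on $[0,1/D]$, and $P_y'=\sum_gy_gP_{y_{-g}}$.
Hence
\[
\sum_gy_g\int_0^{\sigma_g}P_{y_{-g}}(s)\,ds\ \ge\ \int_0^\sigma P_y'(s)\,ds=P_y(\sigma)-1 .
\]
If no index is critical, the claim follows from $P_y(\sigma)\ge0$.
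If $g$ is critical, then $y_g\le0$, and \eqref{eq:monotone} gives $s^*(y)\ge s^*(y_{-g})>1/D$.
In that case $\sigma=1/D$, and the term $P_y(1/D)$ subtracted in \eqref{eq:parts} cancels $P_y(\sigma)$.

\emph{Step 3: $\sum_gC_g\ge(1-a)/a$ on $\mathcal E$.}
Let $R_g=\int_{-1/m}^0P_{y_{-g}}(s)\,ds$.
By the definition of $\sigma_g$,
\[
a\int_0^{\sigma_g}P_{y_{-g}}(s)\,ds=\min\Big\{(1-a)R(y_{-g}),\ a\int_0^{1/D}P_{y_{-g}}(s)\,ds\Big\}.
\]
If $y_g>0$, then $R(y_{-g})\ge R_g$, so \eqref{eq:event} shows that this quantity is at least $(1-a)R_g$.
If $y_g\le0$, then the largest coordinate of $y_{-g}$ is $m$, so $R(y_{-g})=R_g$.
By \eqref{eq:event}, the quantity then equals $(1-a)R_g$, and $s^*(y_{-g})\le1/D$.
In particular, no index is critical.
It follows that
\[
\sum_gC_g\ \ge\ \frac{1-a}{a}\sum_gy_gR_g=\frac{1-a}{a}\big\{P_y(0)-P_y(-1/m)\big\}=\frac{1-a}{a}.\qedhere
\]
\end{proof}

\subsection{Construction of the Depth}

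\begin{lemma}\label{lem:embed}
Let $u>0$ and $\lambda\ge1$.
Suppose that $y\le u$ and
\begin{equation}\label{eq:onesided}
\E[y;\,y\ge-t]\le\lambda t\,\Pp(y<-t)\qquad\text{for all }t\ge u .
\end{equation}
Then there are a constant $c\in[0,\infty]$ and, on an enlarged probability space, a variable $D\le\lambda\max\{u,-y\}$ with the following property.
The pair $(\widetilde y,D)$, where $\widetilde y=\max\{y,-c\}$, satisfies (a)--(c) of Lemma \ref{lem:depth} with $d_0=\lambda u$.
\end{lemma}

\begin{proof}
If $y$ is integrable, letting $t\to\infty$ in \eqref{eq:onesided} gives $\E[y]\le0$.
Otherwise $\E[y]=-\infty$.
The map $c\mapsto\E[\max\{y,-c\}]$ is continuous, equals $\E[y_+]\ge0$ at $c=0$, and tends to $\E[y]$ as $c\to\infty$.
We can therefore choose $c\in[0,\infty]$ with $\E[\widetilde y]=0$.
If $t\ge u$ and $\Pp(\widetilde y<-t)>0$, then $t<c$, and \eqref{eq:onesided} yields
\begin{equation}\label{eq:tailmean}
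\E[-\widetilde y;\,\widetilde y<-t]=\E[\widetilde y;\,\widetilde y\ge-t]=\E[y;\,y\ge-t]\le\lambda t\,\Pp(\widetilde y<-t).
\end{equation}

Represent $y$ as its quantile function evaluated at a uniform variable $\upsilon$ on $(0,1)$.
Then $\widetilde y=F^{-1}(\upsilon)$, where $F^{-1}$ is the quantile function of $\widetilde y$.
Define
\[
\Psi(q)=-\frac1q\int_0^qF^{-1}(x)\,dx\quad(0<q\le1),\qquad D=\max\{\lambda u,\Psi(\upsilon)\}.
\]
The function $\Psi$ is continuous and nonincreasing, with $\Psi(1)=0$ and $\Psi\ge-F^{-1}$.
Together with $\widetilde y\le u\le d_0$, this gives (a).

Next, fix the value of $\upsilon$.
Let $t=\max\{u,-F^{-1}(\upsilon)\}$ and $q=\Pp(\widetilde y<-t)$, so that $q\le\upsilon$.
If $q>0$, then $\Psi(\upsilon)\le\Psi(q)\le\lambda t$ by \eqref{eq:tailmean}.
If $q=0$, then $F^{-1}\ge-t$ on $(0,1)$, so $\Psi(\upsilon)\le t$.
In both cases,
\[
D\le\lambda\max\{u,-\widetilde y\}\le\lambda\max\{u,-y\}.
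\]
In particular, $D>\lambda u$ forces $\widetilde y<-u$, which gives (b).

Finally, let $d\ge\lambda u$ and $q_d=\inf\{q\in(0,1]:\Psi(q)\le d\}$.
Then $\{D>d\}=\{\upsilon<q_d\}$, and $\Psi(q_d)=d$ if $q_d>0$.
Since $\widetilde y$ has mean zero,
\[
\E[\widetilde y;\,D\le d]=-\int_0^{q_d}F^{-1}(x)\,dx=d\,\Pp(D>d).
\]
Dividing by $d$ and adding $\Pp(D\le d)$ gives (c) at $s=1/d$.
The case $s=0$ is trivial.
\end{proof}

\subsection{Comparison with a Gamma Tail}

Let $\Gamma_\nu$ denote a gamma variable with shape $\nu$ and unit scale.

\begin{lemma}\label{lem:gamma}
\begin{enumerate}
\item[(i)] Let $G\ge2$, $x\in\R^G\setminus\{0\}$ and $d=\lambda\|x\|_\infty$.
Put $\mu=\sum_{g\ge3}x_{(g)}/d$ and $v=\sum_{g\ge3}x_{(g)}^2/d^2$.
Then $p(x)\le\Pp(\Gamma_{v+1}>\mu+v)$.
\item[(ii)] For $\nu>0$ and $z\ge0$, we have $\Pp(\Gamma_\nu>\nu+z\sqrt\nu+z^2/2)\le1-\Phi(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
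(i) Let $y$ have coordinates $y_g=x_{(g)}/d\in[-1,1]$ for $g\ge3$.
The claim is trivial if $\mu+v\le0$.
If $\mu+v=\sum_gy_g(1+y_g)>0$, then some $y_g$ is positive, so $x_{(2)}>0$ and \eqref{eq:p} applies.

We use the fact that $\{\log(1+t)-t\}/t^2$ is increasing on $(-1,\infty)$, as in \citet{FaGrLi15}.
Let $\psi(s)=s+\log(1-s)$.
For $0<s<1$, we have $sy_g\ge-s$, and hence $1+sy_g\ge\exp\{sy_g+y_g^2\psi(s)\}$.
For $s<0$, we have $sy_g\le-s$, and hence $(1+sy_g)_+\le\exp\{sy_g+y_g^2\psi(s)\}$.
Thus $P_y^+(s)$ is at least $e^{s(\mu+v)}(1-s)^v$ on $(0,1)$, and at most this function on $(-\infty,0)$.
After rescaling $s$ by $d$ in \eqref{eq:p}, we obtain
\[
p(x)\le\frac{\int_{-\infty}^0e^{s(\mu+v)}(1-s)^v\,ds}{\int_{-\infty}^1e^{s(\mu+v)}(1-s)^v\,ds}=\Pp(\Gamma_{v+1}>\mu+v).
\]
The equality follows from the substitution $t=(1-s)(\mu+v)$.

(ii) Write $\Gamma_\nu=\nu(1+\delta)$, and let $\gamma(\delta)=\operatorname{sign}(\delta)\sqrt{2\{\delta-\log(1+\delta)\}}$.
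This is an increasing bijection from $(-1,\infty)$ to $\R$.
The density of $\gamma$ is proportional to $e^{-\nu\gamma^2/2}\,\gamma/\delta$.
The positive factor $\gamma/\delta$ is decreasing, because
\[
(\gamma/\delta)^2=2\int_0^1\frac{t}{1+t\delta}\,dt .
\]
By the likelihood ratio order, $\sqrt\nu\,\gamma$ is stochastically smaller than $\mathcal N(0,1)$.
For $t\ge0$, the inequality $\log(1+t+t^2/2)\le t$ gives $\gamma(t+t^2/2)\ge t$.
Taking $t=z/\sqrt\nu$ shows that $\Gamma_\nu>\nu+z\sqrt\nu+z^2/2$ implies $\sqrt\nu\,\gamma>z$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Proposition \ref{prop:class}}\label{sec:proof:class}
\begin{proof}
Under symmetry, the left-hand side of \eqref{eq:class} is zero.
Both sides are linear in the law, and rescaling only changes $t$.
This proves (i) and (ii).
In the remaining parts, $\xi$ has mean zero and may be taken to be nondegenerate.
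We then have
\begin{equation}\label{eq:crude}
\E[\xi;\,|\xi|\le t]\le\E[-\xi;\,\xi<-t].
\end{equation}

(iii) By the characterization of \citet{Bo75}, a nondegenerate $(-1/\beta)$-concave law on $\R$ has a density $f$ such that $f^{-1/(\beta+1)}:\R\to(0,\infty]$ is convex.
By scaling, it suffices to consider $t=1$.
Let $q=\Pp(\xi<-1)$.
If $q=0$, then \eqref{eq:crude} suffices.
Otherwise $-1$ is interior to the support, and $0<f(-1)<\infty$.

Choose $K>0$ and $y_0>-1$ such that $f_0(y)=K(y_0-y)^{-\beta-1}$ satisfies $f_0(-1)=f(-1)$ and $\int_{-\infty}^{-1}f_0=q$.
On $(-\infty,y_0)$, the function $\ell=f_0^{-1/(\beta+1)}$ is affine and decreasing.
The difference $\delta=f^{-1/(\beta+1)}-\ell$ is convex, with $\delta(-1)=0$.
Since $f$ and $f_0$ have the same integral over $(-\infty,-1)$, we have $\delta\le0$ somewhere in that interval.
Convexity now has two consequences.
First, $\{y<-1:\delta(y)\le0\}$ is an interval with right end point $-1$.
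Second, $\delta$ is nonnegative and nondecreasing on $[-1,y_0)$.

By the first consequence, $f\ge f_0$ on an interval adjacent to $-1$ and $f\le f_0$ to the left of it.
Hence
\[
\E[-\xi;\,\xi<-1]\le\int_{-\infty}^{-1}(-y)f_0(y)\,dy=q\Big(1+\frac{y_0+1}{\beta-1}\Big).
\]
If $y_0\le\beta$, this is at most $2\beta q/(\beta-1)$, and \eqref{eq:crude} completes the argument.

Suppose instead that $y_0>\beta$.
For $y\in[0,1]$, the second consequence gives $\delta(y)\ge\delta(-y)\ge0$, while $0<\ell(y)\le\ell(-y)$.
The function $\chi(x)=x^{-\beta-1}$, with $\chi(\infty)=0$, is convex and decreasing.
Therefore
\[
f(y)-f(-y)\le\chi\big(\ell(y)+\delta(-y)\big)-\chi\big(\ell(-y)+\delta(-y)\big)\le f_0(y)-f_0(-y).
\]
Let $q_1=\int_{-\infty}^1f_0\ge q$.
Since $\int_{-\infty}^1yf_0(y)\,dy=-q_1(y_0-\beta)/(\beta-1)$, we obtain
\[
\E[\xi;\,|\xi|\le1]\le\int_{-1}^1yf_0(y)\,dy
=q\Big(1+\frac{y_0+1}{\beta-1}\Big)-q_1\frac{y_0-\beta}{\beta-1}
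\le\frac{2\beta}{\beta-1}\,q .
\]

A log-concave law is $(-1/\beta)$-concave for every $\beta$, so letting $\beta\to\infty$ gives the constant $2$.
Equality holds at $t=1$ for the densities proportional to $(\beta-y)^{-\beta-1}$ and to $e^y$ on $(-\infty,1]$.
Both have mean zero.

(iv) If $\Pp(\xi<-t_0)>0$, then \eqref{eq:class} holds on $(0,t_0]$ with $\lambda=1/\Pp(\xi<-t_0)$.
If $\xi\ge-K$, fix any such $t_0>0$.
Then \eqref{eq:crude} gives \eqref{eq:class} on $[t_0,\infty)$ with $\lambda=K/t_0$.

Now let $\xi$ be unbounded below and attracted to a stable law with index $\gamma\in(1,2)$.
Then $\Pp(|\xi|>t)$ is regularly varying with exponent $-\gamma$, and $\Pp(\pm\xi>t)/\Pp(|\xi|>t)\to\pi_\pm$ with $\pi_++\pi_-=1$ \citep[Chapter XVII]{Fe71}.
By Karamata's theorem,
\[
\E[\xi;\,|\xi|\le t]=-\E[\xi;\,|\xi|>t]=\{\pi_--\pi_++o(1)\}\,\frac{\gamma}{\gamma-1}\,t\,\Pp(|\xi|>t).
\]
If $\pi_-=0$, this is eventually negative.
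If $\pi_->0$, it is eventually at most a constant multiple of $t\,\Pp(\xi<-t)$.
In both cases, \eqref{eq:class} holds beyond some $t_0$ with a finite $\lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}\label{sec:proof:lower}
\begin{proof}
Let each score equal $1$ with probability $\lambda/(1+\lambda)$, and $-\lambda$ otherwise.
The left-hand side of \eqref{eq:class} is $\lambda/(1+\lambda)$ for $1\le t<\lambda$ and zero for all other $t$.
Hence this law belongs to $\A_\lambda$.
All $G$ scores equal one with probability $\{\lambda/(1+\lambda)\}^G$, which proves (i).

For (ii), let $G=\lceil\lambda z^2/2\rceil-1$.
If $G=0$, the stated lower bound is negative.
Otherwise,
\[
\{\lambda/(1+\lambda)\}^G\ge e^{-G/\lambda}>e^{-z^2/2}\ge1-\Phi(z).
\]
The point $(1,\dots,1)$ therefore cannot lie in the event in \eqref{eq:main}.
Hence
\[
\kappa'\ge G-z\sqrt G\ge\lambda z^2/2-1-z^2\sqrt{\lambda/2}.\qedhere
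\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof:main}
\begin{proof}
(i) We may assume that $G\ge2$.
Let $J$ be the smallest index at which $\xi$ attains its largest coordinate.
Since $p(\xi)=1$ when $\xi_J\le0$, it suffices to bound the conditional probability given $J=j$ and $\xi_j=u>0$.

Under this conditioning, the coordinates of $y=\xi_{-j}$ are independent.
The law of $y_g$ is that of $\xi_g$ given the event $E_g$, where $E_g=\{\xi_g<u\}$ for $g<j$ and $E_g=\{\xi_g\le u\}$ for $g>j$.
For $t\ge u$, the event $\{\xi_g\ge-t\}\cap E_g$ is obtained from $\{|\xi_g|\le t\}$ by removing outcomes on which $\xi_g$ is positive.
Moreover, $\{\xi_g<-t\}\subset E_g$.
Therefore
\[
\E[\xi_g;\,\{\xi_g\ge-t\}\cap E_g]\le\E[\xi_g;\,|\xi_g|\le t]\le\lambda t\,\Pp(\{\xi_g<-t\}\cap E_g).
\]
Dividing by $\Pp(E_g)$ shows that each $y_g$ satisfies \eqref{eq:onesided}.

Apply Lemma \ref{lem:embed} independently to each coordinate.
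We obtain independent pairs $(\widetilde y_g,D_g)$ that satisfy the conditions of Lemma \ref{lem:depth}.
They also satisfy $\widetilde y\ge y$ and $D=\max_gD_g\le\lambda M$.

Suppose that $p(\xi)\le a$.
Then $m=\max_gy_g=\xi_{(2)}$ is positive, and it is also the largest coordinate of $\widetilde y$.
Choose $i$ with $y_i=m$.
By \eqref{eq:p},
\[
(1-a)\int_{-1/m}^0P_{y_{-i}}(s)\,ds\le a\int_0^{1/(\lambda M)}P_{y_{-i}}(s)\,ds .
\]
For every $g$, the vector $\widetilde y_{-g}$ is coordinatewise at least $y_{-i}$ after reordering.
All factors are nonnegative on $[-1/m,1/(\lambda M)]$.
Replacing $y_{-i}$ by $\widetilde y_{-g}$ therefore cannot increase the left-hand side or decrease the right-hand side.
Extending the upper limit from $1/(\lambda M)$ to $1/D$ cannot decrease the right-hand side either, because $P_{\widetilde y_{-g}}\ge0$ on $[0,1/D]$.
Thus $\widetilde y$ satisfies \eqref{eq:event}.
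By Lemma \ref{lem:depth}, this has conditional probability at most $a$.

(ii) Suppose that $\sum_gx_g>B_z(x)$.
Then $x\ne0$ and $G\ge3$, since $\kappa(z)\ge2$.
In the notation of Lemma \ref{lem:gamma}, we have $d\mu\ge\sum_gx_g-2\|x\|_\infty$ and $d\sqrt v\le\|x\|_2$.
Hence
\[
\mu>z\sqrt v+1+z+z^2/2\ge1+z\sqrt{v+1}+z^2/2 .
\]
The two parts of Lemma \ref{lem:gamma}, with $\nu=v+1$, give $p(x)\le1-\Phi(z)$.
Together with (i), this proves \eqref{eq:main}.

(iii) Let $\varepsilon=\|\xi\|_\infty/\|\xi\|_2$, and apply Lemma \ref{lem:gamma}(i) to $\xi$.
As $\varepsilon\to0$, we have $v\ge(1-2\varepsilon^2)/(\lambda\varepsilon)^2\to\infty$ and
\[
\frac{\mu-1}{\sqrt{v+1}}=\frac{T+O(\varepsilon)}{1+O(\varepsilon^2)},
\]
where the implied constants depend only on $\lambda$.
The distribution function of $(\Gamma_\nu-\nu)/\sqrt\nu$ converges uniformly to $\Phi$ as $\nu\to\infty$.
Therefore
\begin{equation}\label{eq:upper}
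\big(p(\xi)-\{1-\Phi(T)\}\big)_+\stackrel{p}{\to}0 .
\end{equation}
By (i), it follows that $\limsup\Pp(T\ge z)\le1-\Phi(z)$ for every real $z$.
The same argument applied to $-\xi$ gives $\limsup\Pp(T\le z)\le\Phi(z)$.
Hence $T\stackrel{d}{\to}\mathcal N(0,1)$.

Finally, (i) implies $\E[p(\xi)]\ge1/2$, while $\E[1-\Phi(T)]\to1/2$.
Both variables lie in $[0,1]$.
Combining these facts with \eqref{eq:upper} gives $\E|p(\xi)-\{1-\Phi(T)\}|\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:regression}}\label{sec:proof:regression}
\begin{proof}
Given $X$, each of the vectors $\pm\xi(\theta)$ and $\pm\zeta^j(\theta)$ has independent coordinates of the form $v'X_g'U_g$.
These coordinates belong to $\A_\lambda$.
By Theorem \ref{thm:main}(i), the point $\vartheta=\theta$ violates one of the restrictions defining $\mathcal C$ with probability at most $(\alpha-\eta)+k(\eta/k)=\alpha$.

Now let $\vartheta$ satisfy those restrictions, and put $\Delta=H^{-1}(\widetilde\theta-\vartheta)$.
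Then
\[
\sum_g\zeta_g(\vartheta)=\Delta,\qquad \zeta_g(\vartheta)=\zeta_g(\widetilde\theta)+A_g\Delta .
\]
Theorem \ref{thm:main}(ii) and the triangle inequality give, for each $j$,
\[
|\Delta_j|\le B_{z_1}\big(\zeta^j(\widetilde\theta)\big)+z_1\Big\{\sum_g(A_g\Delta)_j^2\Big\}^{1/2}+\kappa(z_1)\,h\,\|\Delta\| .
\]
Since $A_g^2\preceq hA_g$ and $\sum_gA_g=I$, we have
\begin{equation}\label{eq:leverage}
\sum_g\|A_gx\|^2\le h\|x\|^2\qquad\text{for all }x\in\R^k .
\end{equation}
Taking the Euclidean norm over $j$ yields
\[
\|\Delta\|\le\Big\{\sum_jB_{z_1}\big(\zeta^j(\widetilde\theta)\big)^2\Big\}^{1/2}+b\,\|\Delta\| .
\]
If $b<1$, then $\|\Delta\|\le\varrho$.
Consequently,
\[
|\xi_g(\vartheta)-\xi_g(\widetilde\theta)|=|r'\Xi^{-1}\Xi_gH\Delta|\le c_g\varrho .
\]
A second application of Theorem \ref{thm:main}(ii) gives
\[
|r'(\widehat\theta-\vartheta)|\le B_{z_2}\big(\xi(\vartheta)\big)\le B_{z_2}\big(\xi(\widetilde\theta)\big)+\varrho\,B_{z_2}(c)=w.\qedhere
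\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:efficiency}}\label{sec:proof:efficiency}
\begin{proof}
Here $\widetilde\theta=\widehat\theta$ and $H^2=\Xi^{-1}$.
Rescale $r$ so that $\|Hr\|=1$, and write $L=\log(1/h)$.
Then $c_g=\|A_gHr\|$, so $\|c\|_2\le\sqrt h$ by \eqref{eq:leverage}.
Since $\eta=\alpha h$, we have $z_1+\kappa(z_1)=O(L)$ and $z_2\to z$.
It follows that $b=O(\sqrt h\,L)\to0$.

Let $\Delta_0=\sum_g\zeta_g(\theta)=H^{-1}(\widehat\theta-\theta)$.
Applying \eqref{eq:main} to each coordinate and each sign gives $\|\Delta_0\|=O_p(W)$.
Because $\zeta_g(\widehat\theta)=\zeta_g(\theta)-A_g\Delta_0$, inequality \eqref{eq:leverage} yields
\[
\Big\{\sum_g\|\zeta_g(\widehat\theta)\|^2\Big\}^{1/2}\le W+\sqrt h\,\|\Delta_0\|=O_p(W).
\]
Hence $\varrho=O_p(LW)$.
By Assumption \ref{a:leverage},
\[
\varrho\,B_{z_2}(c)=O_p(\sqrt h\,LW)=o_p(V),\qquad
\|\xi(\widehat\theta)-\xi(\theta)\|_2\le\|c\|_2\|\Delta_0\|=o_p(V).
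\]
Thus $\widehat\sigma/V\stackrel{p}{\to}1$, and the expansion of $w/\widehat\sigma$ follows.

If $\|\xi(\theta)\|_\infty/V\stackrel{p}{\to}0$, then $w/V\stackrel{p}{\to}z$.
By Theorem \ref{thm:main}(iii), $r'(\widehat\theta-\theta)/V\stackrel{d}{\to}\mathcal N(0,1)$.
The coverage of $[r'\widehat\theta-w,\ r'\widehat\theta+w]$ therefore tends to $1-\alpha$.
By Theorem \ref{thm:regression}, this interval eventually contains $\mathcal C$, whose coverage is at least $1-\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iid}}\label{sec:proof:iid}
\begin{proof}
Let $x_g=v'S_g/G$ and $V_0=\|x\|_2$, and let $W_0=(\sum_g\|S_g\|^2)^{1/2}/G$.
By assumption, $\Pp(V_0>0)\to1$ and $W_0=O_p(V_0)$.
Applying \eqref{eq:main} with $\lambda'$ to the coordinates of $\pm S_g$ gives $\sum_gS_g/G=O_p(W_0)$.
Since $\widehat Q=\Xi/G\stackrel{p}{\to}Q$, we obtain
\[
\widehat\theta-\theta=O_p(W_0),\qquad r'(\widehat\theta-\theta)=\sum_gx_g+o_p(V_0).
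\]

Integrability of $\Xi_g$ implies $\max_g\|\Xi_g\|/G\stackrel{p}{\to}0$, and hence $(\sum_g\|\Xi_g\|^2)^{1/2}/G\stackrel{p}{\to}0$.
From $\xi_g(\widehat\theta)=r'\widehat Q^{-1}\{S_g-\Xi_g(\widehat\theta-\theta)\}/G$, it follows that
\[
\|\xi(\widehat\theta)-x\|_2=o_p(W_0)=o_p(V_0).
\]
For any $z'\in(0,z)$, we therefore have
\[
B_z\big(\xi(\widehat\theta)\big)\ge B_{z'}(x)+(z-z')V_0-o_p(V_0).
\]
With probability tending to one, failure to cover thus implies $|\sum_gx_g|>B_{z'}(x)$.
By \eqref{eq:main}, this event has probability at most $2\{1-\Phi(z')\}$.
Letting $z'\uparrow z$ completes the proof.
\end{proof}

\end{document}
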